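\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Narrow projections in Lorentz spaces]{A convexity proof of the
pseudo-Daugavet property for narrow projections in Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_{p,w}$ be a Lorentz space on $[0,1]$ with $p>2$. Popov and
Randrianantoanina proved that projections onto proper rich subspaces of
$L_{p,w}$ have norm at least $\varrho_p$, where $\varrho_p>1$ depends
only on $p$. We derive this theorem from two pointwise identities and the
fact that $\|f\|^p$ is a sublinear function of $|f|^p$. The same argument
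shows that the best value of $\varrho_p$ is Franchetti's constant for
$L_p$, and it also applies to the duals of these Lorentz spaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $X\ne L_2$ be a separable rearrangement-invariant (r.i.) space on
$[0,1]$. E.~M.~Semenov asked whether the projections $P$ of $X$ onto proper
rich subspaces (Definition~\ref{narrow}) satisfy a uniform estimate
\begin{equation}\label{S}
\|P\|\ge k_X>1.
\end{equation}
Background on this question can be found in \cite{PR02} and
\cite[Chapter~6]{PR13}.

For $X=L_p$, $1\le p<\infty$, $p\ne2$, the estimate is due to Popov
\cite{P87}. Franchetti \cite{F92} identified the best constant as the norm of
the projection $f\mapsto f-\int f\,d\mu$ on $L_p$. For $1<p<\infty$ this
norm equals
\begin{equation}\label{Cp}
\begin{split}
C_p&=\max_{0\le t\le1}C_p(t),\quad\text{where}\\
C_p(t)&=\big(t^{p-1}+(1-t)^{p-1}\big)^{\frac1p}
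\big(t^{\frac1{p-1}}+(1-t)^{\frac1{p-1}}\big)^{1-\frac1p};
\end{split}
\end{equation}
see \cite{F90}, and \cite[Section~1]{SS1} for later proofs and the complex
case. Shargorodsky and Sharia \cite{SS2} extended Franchetti's inequality to
arbitrary narrow operators on $L_p$. Their proof depends on isometries of
$L_p$ given by a change of density, a tool which general r.i. spaces lack.

Popov and Randrianantoanina \cite[Theorem~3.1]{PR02} established \eqref{S}
for all Lorentz spaces $L_{p,w}$ with $p>2$, and theirs is the only earlier
proof known to us. They take a simple function $x$ with $Px\approx0$ and
multiply it by $3$ on a quarter of each level set and by $-1$ on the rest,
so as to obtain $y$ with $Py\approx y$. The difficulty is to show that
$\|y-\la x\|\le\gamma\|y\|$ for some $\la$ and a fixed $\gamma<1$. They do
this by a second order expansion of the Lorentz norm in $\la$. The expansion
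requires the values of $|y-\la x|$ to keep their order, so no ratio of two
values of $|x|$ may lie in an interval $(3-\delta,3)$. A long inductive
perturbation of $x$ removes such ratios, and the error of the perturbation is
then balanced against the gain in the norm.

In this paper we give a short proof of their result, see
Theorem~\ref{main}. The test functions and the concluding triangle inequality
are those of \cite{PR02}, and the test functions are produced by the
repeated halving of Plichko and Popov \cite[Lemma~8.1]{PP90}, which we prove
in the form needed. The new step is Proposition~\ref{key}. It gives the norm
estimate for \emph{every} simple $x$, by writing $|y-\la x|^p$ as a
nonnegative combination of four rearrangements of $|y|^p$ whose coefficients
add up to less than one. This is the classical majorization idea of Hardy,
Littlewood and P\'olya, applied to $p$-th powers. There is then no need to
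order values, to differentiate the norm, or to perturb $x$. The weight enters
only through the standard fact that $L_{p,w}$ is $p$-convex with constant
one. (That property was used for a different Daugavet-type equation by
S\'anchez P\'erez and Werner \cite{SW}.)

The last section is not needed for Theorem~\ref{main}. There we replace one
quarter by an arbitrary dyadic proportion and obtain the best constant,
$\varrho_p=C_p$. We also treat rich subspaces of $(L_{p,w})^*$, for which
\cite[Corollary~5.2]{PR02} covers the case of finite codimension.

\section{Preliminaries}

Scalars are real or complex, operators are bounded and linear, and $\mu$ is
Lebesgue measure on $[0,1]$. We write $f^*$ for the non-increasing
rearrangement of $|f|$. By an {\it r.i. space} we mean a Banach space $X$ of
measurable functions on $[0,1]$, containing the constants, in which $g\in X$
and $f^*\le g^*$ imply $f\in X$ and $\|f\|\le\|g\|$.

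The space $X$ is {\it $p$-convex with constant one} if, for finitely many
$f_i\in X$ and $c_i\ge0$,
\begin{equation}\label{conv}
|f|^p=\sum_i c_i|f_i|^p\quad\Longrightarrow\quad
\|f\|^p\le\sum_i c_i\|f_i\|^p.
\end{equation}
It is {\it $p$-concave with constant one} if the same holds with the
inequality reversed; see \cite[Section~1.d]{LT}.

Let $1\le p<\infty$ and let $w$ be a {\it weight}, that is, a positive,
non-increasing, integrable function on $(0,1)$. The {\it Lorentz space}
$L_{p,w}$ is the r.i. space with the norm given by
$$
\|f\|^p=\int_0^1 (f^*)^p\,w\,d\mu
=\sup\Big\{\int_0^1|f|^p\,v\,d\mu:\ v\ge0,\ v^*=w\text{ a.e.}\Big\}.
$$
The second equality is the Hardy--Littlewood rearrangement theorem
\cite[Chapter~2, Section~2]{BS}. Each integral in the supremum is linear in
$|f|^p$, so $L_{p,w}$ satisfies \eqref{conv}. By dominated convergence, the
norm is order-continuous and simple functions are dense.

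\begin{defn}[\cite{PP90}]\label{narrow}
An operator $T$ from an r.i. space $X$ to a Banach space is {\it narrow} if
$$
\inf\Big\{\|Tr\|:\ r^2=\chi_A,\ \int r\,d\mu=0\Big\}=0
$$
for every measurable set $A$. A closed subspace $Y\subset X$ is {\it rich} if
the quotient map $Q:X\to X/Y$ is narrow.
\end{defn}

If $P$ projects $X$ onto a rich subspace, then $I-P$ is narrow, because
$\|(I-P)f\|\le\|I-P\|\,\|Qf\|$.

\begin{defn}
An {\it $n$-splitting} of a simple function $x$ is a decomposition
$x=x_1+\dots+x_n$ into disjointly supported functions such that
$\mu(|x_i|>s)=\frac1n\mu(|x|>s)$ for all $i$ and all $s>0$.
\end{defn}

For such a splitting we have
$\mu(|\sum_i c_ix_i|>s)=\frac1n\sum_i\mu(|c_ix|>s)$. Hence the norm of
$\sum_i c_ix_i$ in an r.i. space does not change when the scalars $c_i$ are
permuted.

\section{Main result}

\begin{theorem}[Popov and Randrianantoanina]\label{main}
For each $2<p<\infty$ there is $\varrho_p>1$ such that, for every weight $w$,
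every projection $P\ne I$ of $L_{p,w}$ onto a rich subspace satisfies
$$
\|P\|\ge\varrho_p.
$$
\end{theorem}

The proof rests on two propositions. Put
$$
\psi(\la)=(3-\la)^p+3(1+\la)^p.
$$

\begin{prop}\label{key}
Let $x=x_1+x_2+x_3+x_4$ be a $4$-splitting of a simple function in $L_{p,w}$,
and let $y=4x_1-x$. Then
$$
\|y-\la x\|^p\le\frac{\psi(\la)}{\psi(0)}\,\|y\|^p
\qquad\text{for }0\le\la\le1.
$$
\end{prop}

\begin{prop}\label{split}
Let $T$ be a narrow operator on an r.i. space, let $n\ge2$ be a power of $2$,
and let $\e>0$. Every simple function $x$ has an $n$-splitting with
$\|T(nx_i-x)\|<\e$ for $i=1,\dots,n$.
\end{prop}

We begin by deducing the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $p>2$, we have $\psi'(0)=p(3-3^{p-1})<0$. Thus we can fix
$\la\in(0,1]$, depending only on $p$, with
$$
\gamma=\big(\psi(\la)/\psi(0)\big)^{1/p}<1.
$$
Let $\e>0$. As $\ker P\ne\{0\}$ and simple functions are dense, there is a
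simple $x$ with $\|x\|=1$ and $\|Px\|<\e$. Proposition~\ref{split}, applied to
$I-P$, gives a $4$-splitting of $x$ for which $y=4x_1-x$ satisfies
$\|(I-P)y\|<\e$. By Proposition~\ref{key},
$$
\|y\|=\|P(y-\la x)+\la Px+(I-P)y\|\le\gamma\|P\|\,\|y\|+2\e.
$$
Since $|y|\ge|x|$, we have $\|y\|\ge1$, and so $1\le\gamma\|P\|+2\e$. Letting
$\e\to0$ proves the theorem with $\varrho_p=1/\gamma$.
\end{proof}

\begin{rem}
We used only that $I-P$ is narrow and that $\inf_{\|x\|=1}\|Px\|=0$. Hence
$\|I-T\|\ge\varrho_p$ for every narrow operator $T$ on $L_{p,w}$ which has $1$
as an approximate eigenvalue, and in particular for every nonzero narrow
projection. This includes \cite[Remark~3.4]{PR02}.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{key}]
The four functions $y_i=4x_i-x$ all have norm $\|y\|$. On the support of
$x_i$ we have $y_i=3x$, and elsewhere $y_i=-x$. Therefore
$\psi(0)|x|^p=(3^p+3)|x|^p=\sum_{i=1}^4|y_i|^p$, and \eqref{conv} gives
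\begin{equation}\label{avg}
\psi(0)\|x\|^p\le4\|y\|^p.
\end{equation}
Define $\alpha$ and $\beta$ by
\begin{equation}\label{ab}
3^p\alpha+\beta=(3-\la)^p,\qquad \alpha+\beta=(1+\la)^p.
\end{equation}
Since $1\le1+\la\le3-\la\le3$, subtracting these equations shows that
$0\le\alpha\le1$, and then the second equation shows that $\beta\ge0$. They
also give the pointwise identity
$$
|y-\la x|^p=\alpha|y|^p+\beta|x|^p,
$$
the first on the support of $x_1$ and the second off it. By \eqref{conv} and
\eqref{avg},
$$
\|y-\la x\|^p\le\alpha\|y\|^p+\beta\|x\|^p
\le\frac{\alpha\psi(0)+4\beta}{\psi(0)}\,\|y\|^p.
$$
By \eqref{ab}, the numerator equals
$(3^p\alpha+\beta)+3(\alpha+\beta)=\psi(\la)$.
\end{proof}

\section{Proof of Proposition~\ref{split}}

Suppose first that $n=2$. Write $x=\sum_{k=1}^m a_k\chi_{A_k}$ with disjoint
sets $A_k$. By narrowness there are functions $r_k$ with $r_k^2=\chi_{A_k}$,
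$\int r_k\,d\mu=0$ and $\sum_k|a_k|\,\|Tr_k\|<\e$. Put
$$
h=\sum_{k=1}^m a_kr_k,\qquad x_1=\frac{x+h}2,\qquad x_2=\frac{x-h}2.
$$
Each $r_k$ equals $1$ on one half of $A_k$ and $-1$ on the other half. Thus
$x=x_1+x_2$ is a $2$-splitting, and $\|T(2x_i-x)\|=\|Th\|<\e$.

To pass from $n$ to $2n$, take an $n$-splitting of $x$ with
$\|T(nx_i-x)\|<\e/2$, and then $2$-splittings $x_i=x_{i1}+x_{i2}$ with
$\|T(2x_{ij}-x_i)\|<\e/(2n)$. The functions $x_{ij}$ form a $2n$-splitting of
$x$, and the identity
$$
2nx_{ij}-x=n(2x_{ij}-x_i)+(nx_i-x)
$$
gives $\|T(2nx_{ij}-x)\|<\e$. \qed

\section{Remarks about the best constant and duality}

The proof of Proposition~\ref{key} works for proportions other than one
quarter. Since it starts from identities, it also works when convexity is
replaced by concavity. The two-valued multipliers used below are the known
extremal functions for \eqref{Cp}; we take them from M\'ori's computation, as
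presented in \cite[Section~1]{SS1}.

\begin{theorem}\label{sharp}
Let $X$ be an r.i. space in which simple functions are dense. Suppose that $X$
is $p$-convex with constant one and $2<p<\infty$, or that $X$ is $p$-concave
with constant one and $1<p<2$. Then $\|P\|\ge C_p$ for every projection
$P\ne I$ of $X$ onto a rich subspace.
\end{theorem}

\begin{proof}
Fix $t=k/n\in(0,\frac12)$, where $k$ is an integer and $n$ is a power of $2$.
Given an $n$-splitting of a simple function $x$, put, for $0\le s\le\frac12$,
$$
z_s=x_1+\dots+x_k-sx,\qquad F(s)=t(1-s)^p+(1-t)s^p.
$$
Let $0\le r<s\le\frac12$. Permuting $x_1,\dots,x_n$ cyclically in $z_r$ gives
$n$ functions of norm $\|z_r\|$, and the $p$-th powers of their moduli have
average $F(r)|x|^p$. Since $r<s\le1-s<1-r$, the solution of
$$
(1-r)^p\alpha+\beta=(1-s)^p,\qquad r^p\alpha+\beta=s^p
$$
satisfies $0\le\alpha\le1$ and $\beta\ge0$. Moreover,
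$|z_s|^p=\alpha|z_r|^p+\beta|x|^p$ and $F(s)=\alpha F(r)+\beta$. In the convex
case, two applications of \eqref{conv} give
\begin{equation}\label{mono}
\|z_s\|^p\le\alpha\|z_r\|^p+\beta\|x\|^p\le\frac{F(s)}{F(r)}\,\|z_r\|^p.
\end{equation}
In the concave case both inequalities are reversed.

Define $\sigma$ by $\sigma/(1-\sigma)=(t/(1-t))^{1/(p-1)}$. Then
$t<\sigma<\frac12$ if $p>2$, and $0<\sigma<t$ if $p<2$. Substitution gives
\begin{align*}
F(t)&=t(1-t)\big(t^{p-1}+(1-t)^{p-1}\big),\\
F(\sigma)&=t(1-t)\big(t^{\frac1{p-1}}+(1-t)^{\frac1{p-1}}\big)^{1-p},
\end{align*}
so $F(t)/F(\sigma)=C_p(t)^p$. Use \eqref{mono} with $(r,s)=(t,\sigma)$ in the
convex case, and its reverse with $(r,s)=(\sigma,t)$ in the concave case. In
both cases
$$
\|z_\sigma\|\le\|z_t\|/C_p(t).
$$

Now let $\e>0$ and choose a simple $x$ with $\|x\|=1$ and $\|Px\|<\e$. As
$z_t=\frac1n\sum_{i\le k}(nx_i-x)$, Proposition~\ref{split} gives an
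$n$-splitting with $\|(I-P)z_t\|<\e$. From
$$
z_t=Pz_\sigma+(\sigma-t)Px+(I-P)z_t
\quad\text{and}\quad |z_t|\ge t|x|
$$
we get $1\le\|P\|/C_p(t)+2\e/t$, and hence $\|P\|\ge C_p(t)$. This holds for
all dyadic $t\in(0,\frac12)$. Since $C_p(t)$ is continuous and
$C_p(t)=C_p(1-t)$, it follows that $\|P\|\ge C_p$.
\end{proof}

\begin{cor}
Let $2<p<\infty$.
\begin{itemize}
\item[(1)] The largest constant $\varrho_p$ for which Theorem~\ref{main} holds
for all weights is $C_p$.
\item[(2)] Every projection $P\ne I$ of $(L_{p,w})^*$ onto a rich subspace
satisfies $\|P\|\ge C_p$.
\end{itemize}
\end{cor}

\begin{proof}
(1) By Theorem~\ref{sharp} we may take $\varrho_p=C_p$. For $w\equiv1$, the
projection $f\mapsto f-\int f\,d\mu$ has norm $C_p$ by Franchetti's formula
\eqref{Cp}. Its range consists of all functions of mean zero, so it is rich.

(2) Let $1/p+1/q=1$. Since $L_{p,w}$ is order-continuous, its dual is an r.i.
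space. The dual of a lattice which is $p$-convex with constant one is
$q$-concave with constant one \cite[Proposition~1.d.4]{LT}. Thus, for
$f\in(L_{p,w})^*$ and any $0\le m_1<m_2<\cdots$,
$$
\sum_j\big\|f\chi_{\{m_j<|f|\le m_{j+1}\}}\big\|^q\le\|f\|^q.
$$
It follows that the truncations $f\chi_{\{|f|\le m\}}$ form a Cauchy
sequence, whose limit must be $f$. So bounded functions, and hence simple
functions, are dense. Theorem~\ref{sharp} gives $\|P\|\ge C_q$, and $C_q=C_p$
by \eqref{Cp}.
\end{proof}

These results do not determine the best constant for an individual
nonconstant weight, and they do not answer Semenov's question for general
r.i. spaces.

\begin{thebibliography}{99}

\bibitem{BS}
{\sc C.~Bennett and R.~Sharpley}, {\em Interpolation of operators}, Academic
Press, Boston, 1988.

\bibitem{F90}
{\sc C.~Franchetti}, {\em The norm of the minimal projection onto hyperplanes
in $L^p[0,1]$ and the radial constant}, Boll. Un. Mat. Ital. B (7), 4 (1990),
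pp.~803--821.

\bibitem{F92}
{\sc C.~Franchetti}, {\em Lower bounds for the norms of projections with small
kernels}, Bull. Austral. Math. Soc., 45 (1992), pp.~507--511.

\bibitem{LT}
{\sc J.~Lindenstrauss and L.~Tzafriri}, {\em Classical Banach spaces II.
Function spaces}, Springer, Berlin, 1979.

\bibitem{PP90}
{\sc A.~M. Plichko and M.~M. Popov}, {\em Symmetric function spaces on
atomless probability spaces}, Dissertationes Math., 306 (1990), pp.~1--85.

\bibitem{P87}
{\sc M.~M. Popov}, {\em On norms of projectors in $L_p(\mu)$ with ``small''
kernels}, Funktsional. Anal. i Prilozhen., 21 (1987), pp.~84--85.

\bibitem{PR02}
{\sc M.~M. Popov and B.~Randrianantoanina}, {\em A pseudo-Daugavet property
for narrow projections in Lorentz spaces}, Illinois J. Math., 46 (2002),
pp.~1313--1338. Statement numbers refer to arXiv:math/0110168.

\bibitem{PR13}
{\sc M.~M. Popov and B.~Randrianantoanina}, {\em Narrow operators on function
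spaces and vector lattices}, De Gruyter Studies in Mathematics 45, De Gruyter,
Berlin, 2013.

\bibitem{SW}
{\sc E.~A. S\'anchez P\'erez and D.~Werner}, {\em The $p$-Daugavet property
for function spaces}, arXiv:1103.1284.

\bibitem{SS1}
{\sc E.~Shargorodsky and T.~Sharia}, {\em Sharp estimates for conditionally
centred moments and for compact operators on $L^p$ spaces}, arXiv:2008.06925.

\bibitem{SS2}
{\sc E.~Shargorodsky and T.~Sharia}, {\em An estimate for narrow operators on
$L^p([0,1])$}, arXiv:2008.06927.

\end{thebibliography}

\end{document}
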